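\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\wSU}{\widetilde{SU}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Carnot groups of step four are universal]{Sub-Lorentzian Carnot groups of step four are universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a distance-preserving analogue of the Nash embedding theorem in Lorentzian and sub-Lorentzian geometry. Every compact causal diamond of a strongly causal left-invariant structure, on any Lie group, is isometric to a causal diamond of a sub-Lorentzian Carnot group of step at most four. The same holds for strongly causal structures given by polynomial data, of any rank and step. Step three does not suffice. Diamonds of arbitrary smooth globally hyperbolic spacetimes embed with arbitrarily small error. We also prove that diamonds are compact in the region of the universal cover of $\SU(1,1)$ considered by Grong and Vasil'ev, so that the theorem applies there.
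\end{abstract}
\maketitle

\centerline{\sc Contents}

\qquad 1. Introduction.

\qquad 2. Sub-Lorentzian geometry and polynomial structures.

\qquad 3. Extensions of Carnot groups and of Minkowski spaces.

\qquad 4. Embeddings into Carnot groups.

\qquad 5. Proofs of main results.

\section{Introduction}

Carnot groups are the flat models of non-holonomic geometry, and the study of sub-Lorentzian examples began with the Heisenberg group \cite{Groch}. Grong and Vasil'ev \cite{GV} pointed out that nilpotent examples may be too special to show what happens in general, and turned to $\SU(1,1)$ and its universal cover $\wSU(1,1)$. There they found closed timelike curves, multiple geodesics and a failure of global hyperbolicity. Podobryaev \cite{Pod1,Pod2} has recently determined the cut locus on $\wSU(1,1)$ and studied the existence of longest curves on three-dimensional groups. Behind these examples lies a general question: which features of sub-Lorentzian geometry cannot be seen on nilpotent groups?

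We answer this question for causal diamonds. Every diamond of a Carnot group is compact, and in the strongly causal case this turns out to be the only restriction. A compact diamond of any strongly causal left-invariant structure, with all its causal curves and their lengths, is a diamond of a Carnot group of step at most four (Theorem~\ref{main}). The original group may be semisimple, or nilpotent of arbitrarily high step. In fact no group is needed. It is enough that the distribution and the metric have polynomial coefficients in some embedding, as is the case for the anti-de~Sitter, Schwarzschild and Kerr metrics. The number four is optimal (Theorem~\ref{three}).

Two earlier lines of work are close to ours. The first starts from Nash's theorem \cite{Nash}. Following Clarke \cite{Clarke}, M\"uller and S\'anchez \cite{MS} proved that globally hyperbolic spacetimes embed isometrically into Minkowski space; see also \cite{Ming}. Such embeddings preserve lengths of curves. They cannot preserve the distance of a curved spacetime, because the ambient space contains longer competitors. Our embeddings leave no room for any additional causal curve. The second line concerns abnormal curves. Le~Donne, Leonardi, Monti and Vittone \cite{LLMV} related abnormal curves in Carnot groups to algebraic varieties. Hakavuori \cite{Hak} showed that the trajectories of any polynomial ordinary differential equation lift to abnormal curves in a Carnot group of sufficiently high step. We reproduce a whole non-holonomic control system, together with its endpoints and its length functional, in a fixed step.

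We use two classical devices. One is Nash's twist, combined with a time function as in \cite{Clarke,MS}. The other is the source of rigid curves in \cite{BH,Mon}: if $h$ is strictly monotone along a curve, then $\int y^2\,dh=0$ forces $y=0$. The difficulty is to make such an integral a coordinate on a \emph{group}. All its left translates then become coordinates too, and each of them must be single-valued on the manifold being embedded. We construct three families of forms of degree at most four which have this property, and which together enforce an arbitrary polynomial Pfaffian system.

The paper is organized as follows. Section~2 contains definitions, and shows that left-invariant structures are polynomial. Section~3 describes two constructions, one enlarging a Carnot group and one enlarging a Minkowski space. In Section~4 we state the embedding theorem and apply it to smooth spacetimes, to sub-Riemannian distances and to $\wSU(1,1)$. The longer proofs are collected in Section~5.

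\section{Sub-Lorentzian geometry and polynomial structures}

\subsection{Sub-Lorentzian manifolds}
A sub-Lorentzian manifold is a connected manifold $M$ with a bracket generating distribution $D$, a metric $\rho$ of index one on $D$, and a time orientation $T$. The Lorentzian case $D=TM$ is included. We write $\rho(v)=\rho(v,v)$. A vector $v\in D$ is called \emph{causal} if $\rho(v)\le0$ and $\rho(T,v)<0$, so causal vectors are nonzero and future directed. A \emph{causal curve} is a Lipschitz curve whose velocity is causal almost everywhere. Its length is $\int\sqrt{-\rho(\dot\gamma)}$. The distance $d(p;q)$ is the supremum of the lengths of causal curves from $p$ to $q$, and is zero if there are none. The union of these curves is the \emph{diamond}
$$\J(p,q)=\J^+(p)\cap\J^-(q).$$

A set is \emph{causally convex} if it contains every causal curve whose endpoints it contains. Diamonds are connected and causally convex. The manifold is \emph{strongly causal} if each point has arbitrarily small causally convex neighborhoods. It is \emph{globally hyperbolic} if, in addition, all diamonds are compact.

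A smooth map is \emph{horizontal} if its differential sends one distribution into the other. An \emph{isometric embedding} is a horizontal embedding which preserves the metric and the time orientation.

\subsection{Polynomial structures}

\begin{definition}
A sub-Lorentzian or sub-Riemannian manifold is \emph{polynomial} if it can be realized as an embedded submanifold $M\subset\R^N$ so that $\rho$ is the restriction of a symmetric tensor with polynomial coefficients, and
$$D_p=\{v\in\R^N:\ \alpha_1(p)v=\dots=\alpha_r(p)v=0\},\qquad p\in M,$$
for some polynomial $1$-forms $\alpha_1,\dots,\alpha_r$ on $\R^N$.
\end{definition}

Rational coefficients without poles on $M$ are allowed as well, since the inverse of a denominator can be added as a coordinate. Hence open subsets of nonsingular real algebraic varieties with such data are polynomial. This covers the de~Sitter and anti-de~Sitter spaces, and the Schwarzschild and Kerr exteriors in Kerr--Schild form. However, $M$ itself need not be algebraic.

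\begin{proposition}\label{lie}
Every left-invariant structure on a connected Lie group $L$ is polynomial.
\end{proposition}

\begin{proof}
By the Malcev--Iwasawa theorem \cite{Iwa}, there are a compact subgroup $L_0$ and subgroups $L_1,\dots,L_m\cong\R$ such that multiplication $L_0\times\dots\times L_m\to L$ is a diffeomorphism. Each $L_i$ has a faithful representation with closed image which contains the restriction of $\Ad_L$ as a block. For $g=g_0\cdots g_m$, take as coordinates the entries of the matrices $x_i$ and $y_i$ representing $g_i$ and $g_i^{-1}$. The tangent space is cut out by the polynomial conditions $y_i\,dx_i\in\mathfrak l_i$ and $dy_i+y_i\,dx_i\,y_i=0$. The Maurer--Cartan form
$$g^{-1}dg=\sum_i\Ad(g_{i+1}\cdots g_m)^{-1}\,(g_i^{-1}dg_i)$$
is polynomial in these coordinates. Both $D$ and $\rho$ are expressed through it with constant coefficients.
\end{proof}

\begin{lemma}\label{stay}
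Let $M\subset\R^N$ be polynomial. A Lipschitz curve in $\R^N$ which starts on $M$ and is annihilated by all $\alpha_j$ remains in $M$ for a positive time.
\end{lemma}

\begin{proof}
Choose $N-\operatorname{rank}D$ of the forms which are independent at the initial point. Near that point they define a distribution in $\R^N$ which equals $D$ along $M$. If $X_i$ is a local frame for it, the curve solves $\dot x=\sum u_iX_i(x)$ with bounded measurable $u_i$. The fields $X_i$ are tangent to $M$, so the claim follows from uniqueness of solutions.
\end{proof}

\subsection{Time functions}
A smooth function $t$ is a \emph{time function on $K$} if $dt(v)>0$ for all causal vectors $v$ at points of $K$. The following is a compact version of known results on cone fields \cite{Sul,Ming}. We include the short proof.

\begin{lemma}\label{time}
If $M\subset\R^N$ is strongly causal, then every compact $K\subset M$ has a polynomial time function.
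\end{lemma}

\begin{proof}
Let $C$ be the set of pairs $(x,v)$ with $x\in K$, $v$ causal and $\rho(T,v)=-1$. It is compact and has convex fibers. Cover $K$ by finitely many bounded causally convex neighborhoods, over each of which some linear form is at least $1$ on the fibers of $C$. This shows that all curves with $(\gamma,\dot\gamma)\in C$ have duration less than some constant $\Lambda$.

The same bound holds for the open $\delta$-neighborhood $C_\delta\subset\R^{2N}$ of $C$, if $\delta$ is small. Otherwise the Arzel\`a--Ascoli theorem and convexity of the fibers would give a limit curve of duration $\Lambda$ with $(\gamma,\dot\gamma)\in C$.

Let $u(x)$ be the supremum of the durations of piecewise $C^1$ curves in $\R^N$ which end at $x$ and satisfy $(\gamma,\dot\gamma)\in C_\delta$, with $u(x)=0$ if there are none. Then $u$ is bounded. It is lower semicontinuous, since such curves can be slightly translated. For $(x,v)\in C$, $|y-x|<\delta/2$ and small $\tau>0$, we have $u(y+\tau v)\ge u(y)+\tau$. Thus a mollification $\tilde u$ of $u$ satisfies $d\tilde u\ge1$ on $C$. It remains to approximate $\tilde u$ by a polynomial in the $C^1$ norm near $K$.
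\end{proof}

\section{Extensions of Carnot groups and of Minkowski spaces}

\subsection{Some notation}
A \emph{Minkowski space} is a vector space $V$ with a time-oriented Lorentzian form $Q$. An affine function $h$ on $V$ is \emph{timelike} if $Q$ is positive definite on $\ker dh$. This is an open condition, and it implies that $dh$ has a fixed strict sign on causal vectors.

A \emph{Carnot group} of step at most $s$ is a simply connected Lie group $G$ with a graded Lie algebra $\mathfrak g_1\oplus\dots\oplus\mathfrak g_s$ generated by $\mathfrak g_1$. It is \emph{sub-Lorentzian} if $\mathfrak g_1$ is a Minkowski space; the structure is spread over $G$ by left translations. Functions on $\mathfrak g_1=G/[G,G]$ are regarded as functions on $G$. A timelike function bounds the Euclidean length of the projection of a causal curve to $\mathfrak g_1$. Hence all diamonds of $G$ are compact, by Filippov's theorem \cite{AS}.

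Let $\delta_r$ denote the dilations. A \emph{similarity} is a map $\Theta=L_a\circ\delta_r$ with $a\in G$ and $r>0$. If $h$ is affine on $\mathfrak g_1$, then
\begin{equation}\label{sim}
h\circ\Theta=rh+\mathrm{const}.
\end{equation}
A polynomial function or $1$-form has \emph{degree at most $k$} if it is a sum of terms $\omega$ with $\delta_r^*\omega=r^j\omega$, $j\le k$. The $1$-forms of degree at most $k$ make up a finite-dimensional space, which is invariant under similarities.

\subsection{Adjoining a primitive}

\begin{lemma}\label{ext}
Let $U$ be a connected manifold with a bracket generating distribution $D$, and let $F:U\to G$ be a horizontal map into a Carnot group of step at most four. Let $\Omega$ be a polynomial $1$-form on $G$ of degree at most $k\le4$. Assume that for every similarity $\Theta$, the form $(\Theta\circ F)^*\Omega$ agrees on $D$ with the differential of a smooth function on $U$.

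Then there exist a Carnot group $\widehat G$ of step at most four with the same first layer, a homomorphism $\widehat G\to G$ which is the identity on this layer, a horizontal lift $\widehat F:U\to\widehat G$ of $F$, and a polynomial $w$ on $\widehat G$ of degree at most $k$, such that $dw=\Omega$ on horizontal vectors.
\end{lemma}

\begin{proof}
Let $\cE$ be the span of all forms $\Theta^*\Omega$. The group $G$ acts on $\cE^*$ by $(g\cdot P)(\omega)=P(L_g^*\omega)$. Consider the semidirect product $\cE^*\rtimes G$, with
$$(P,g)(P',g')=(P+g\cdot P',\,gg').$$
The maps $(P,g)\mapsto(P\circ\delta_r^*,\delta_rg)$ are automorphisms, and they grade the Lie algebra with degrees between $1$ and $4$. For $X\in\mathfrak g_1$, let $c(X)\in\cE^*$ be evaluation on $X$ at the identity. The elements $(c(X),X)$ have degree one. They generate a Carnot subgroup $\widehat G$ of step at most four, which maps onto $G$.

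We have $(g\cdot c(X))(\omega)=\omega(dL_gX)$. Therefore a curve $(P,g)$ is tangent to the left translates of the first layer of $\widehat G$ exactly when $g$ is horizontal and $\dot P(\omega)=\omega(\dot g)$ for all $\omega\in\cE$. In particular, $w(P,g)=P(\Omega)$ has the required properties.

By assumption, for each $\omega\in\cE$ there is a function $P_\omega$ with $dP_\omega=F^*\omega$ on $D$. By the Chow--Rashevski\u{\i} theorem it is unique up to a constant. Fix $p_0\in U$ and a point $(P_0,F(p_0))\in\widehat G$, and normalize by $P_\omega(p_0)=P_0(\omega)$. Then $P_\omega$ is linear in $\omega$, so it defines a map $\widehat F=(P,F)$ into $\cE^*\rtimes G$. This map sends horizontal curves to curves tangent to the translates of the first layer of $\widehat G$. Every point of $U$ is joined to $p_0$ by a horizontal curve, so $\widehat F(U)\subset\widehat G$.
\end{proof}

\subsection{A curve of constant speed}
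Let $\Sigma\subset\R^{10}$ be the algebraic curve of all points
$$\xi=(s,\,s^2,\,s^3,\,s^4,\,s^5,\,s^6,\,e,\,se,\,s^2e,\,s^3e),\qquad e^2=(1-s^2)^3 .$$
It is parametrized by $s=\sin\theta$, $e=\cos^3\theta$. In particular, $|s|\le1$ on $\Sigma$.

\begin{lemma}\label{curve}
\begin{itemize}
\item[(a)] There is a positive definite quadratic form $R$ on $\R^{10}$ such that $R(\dot\xi)=\dot s^2$ almost everywhere, for every Lipschitz curve $\xi$ in $\Sigma$.
\item[(b)] The curve $\Sigma$ is defined by finitely many equations $y=h^2$, where $y$ is affine and $h$ is linear. All the functions $h$ can be chosen arbitrarily close to $\xi_1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The ten coordinates are trigonometric polynomials in $\theta$ of degree at most $6$. They are linearly independent modulo constants, and their derivatives are divisible by $\cos\theta$. So $l\mapsto(l\circ\xi)'/\cos\theta$ is an injective linear map from $(\R^{10})^*$ to the space of trigonometric polynomials of degree at most $5$ orthogonal to $\cos\theta$. This space has dimension $10$, so the map is bijective. The space is spanned by the twelve functions
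$$1,\quad\sin\theta,\quad\cos\theta\cos3\theta,\quad\cos\theta\sin3\theta,\quad\cos k\theta,\quad\sin k\theta\qquad(2\le k\le5),$$
whose squares add up to $6$. Let $l_1,\dots,l_{12}$ be the corresponding linear forms, and put $R=\frac16\sum l_i^2$. This gives the identity where $|s|<1$. On the set where $|s|=1$, the curve takes at most two values, so $\dot\xi=0$ almost everywhere on that set.

(b) Let $W$ be the span of $\xi_1,\xi_2,\xi_3,\xi_7$, which equal $s,s^2,s^3,e$ on $\Sigma$. For $h,h'\in W$, the product $hh'$ agrees on $\Sigma$ with a unique affine function $m(h,h')$. The equations $m(h,h')=hh'$ express all coordinates through $\xi_1$ and $\xi_7$, and give $\xi_7^2=(1-\xi_1^2)^3$. Hence they define $\Sigma$. Choose a basis $h_1,\dots,h_4$ of $W$ close to $\xi_1$. By polarization, it is enough to impose $m(h,h)=h^2$ for $h=\frac12(h_i+h_j)$, $i\le j$.
\end{proof}

\subsection{Bending}\label{bending}
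Let $(V,Q)$ be a Euclidean or Minkowski space and let $C\subset V$ be compact. Let $s_1,\dots,s_k$ be affine functions with $|s_a|<1$ on $C$. Put $V'=V\times(\R^9)^k$. Let $\xi^a:V'\to\R^{10}$ be the affine map whose first component is $s_a$, and whose other components are the coordinates of the $a$-th factor $\R^9$. Define
$$Q'=Q+\varepsilon\sum_a\big(R(d\xi^a)-ds_a^2\big),\qquad \cZ=\{\xi^a\in\Sigma\text{ for all }a\}.$$
We call this the \emph{bending along $s_1,\dots,s_k$}.

If $Q$ is positive definite on a subspace $S$, then for small $\varepsilon>0$ so is $Q-\varepsilon\sum ds_a^2$, and hence $Q'$ is positive definite on $S\times(\R^9)^k$. Also, a given negative vector of $V$ stays negative. Thus for small $\varepsilon$ the space $V'$ is again Euclidean or Minkowski, and any given finite set of timelike functions remains timelike.

Choosing $e>0$ in each factor gives a smooth section $\iota$ of $\cZ\to V$ over a neighborhood of $C$. We may now bend $V'$, with the compact set $\iota(C)$, and so on. The result of finitely many bendings is a \emph{tower over $C$}. We keep the notation $(V',Q')$ for the top space, $\cZ$ for the set where the equations of all levels hold, and $\iota$ for the composed section. Towers have the following properties.

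\begin{itemize}
\item[(T1)] If $\zeta$ is a Lipschitz curve in $\cZ$ with projection $x$ to $V$, then $Q'(\dot\zeta)=Q(\dot x)$.
\item[(T2)] If, moreover, $x$ stays in $C$ and $\zeta$ starts in $\iota(C)$, then $\zeta=\iota\circ x$.
\item[(T3)] Given finitely many polynomials on $V$, there is a tower over $C$ such that each of them agrees on $\cZ$ with an affine function on $V'$. In the Minkowski case, we can arrange that all the functions $s_a$ used, and a given timelike function on $V$, are timelike on $V'$.
\end{itemize}

Property (T1) is Lemma~\ref{curve}(a). Property (T2) holds because $e$ cannot change sign while $|s|<1$. For (T3), take a basis $l_i$ of $V^*$, lying in one timelike cone in the Minkowski case, and bend along small multiples of $l_i+l_j$, $i\le j$. Each $s_a^2$ becomes a coordinate, so all quadratic polynomials become affine. A polynomial of degree $n$ then agrees on $\cZ$ with one of degree at most $\lceil n/2\rceil$, and we iterate.

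\section{Embeddings into Carnot groups}

\subsection{The embedding theorem}

\begin{theorem}\label{main}
Let $M$ be a strongly causal polynomial sub-Lorentzian manifold, and let $K\subset M$ be compact, connected and causally convex. Then there exist a sub-Lorentzian Carnot group $G$ of step at most four, a neighborhood $U$ of $K$, and an isometric embedding $F:U\to G$ with the following property. For all $p,q\in K$, the map $\gamma\mapsto F\circ\gamma$ is a bijection from the causal curves joining $p$ to $q$ in $M$ onto the causal curves joining $F(p)$ to $F(q)$ in $G$. In particular,
$$F(\J(p,q))=\J(F(p),F(q)),\qquad d_G(F(p);F(q))=d(p;q).$$
\end{theorem}

Combining this with Proposition~\ref{lie}, we obtain the answer to the question in the Introduction. By an isometry of diamonds we mean a homeomorphism preserving the causal order and the distance.

\begin{corollary}
A diamond of a strongly causal left-invariant Lorentzian or sub-Lorentzian structure on a Lie group is isometric to a diamond of a Carnot group if and only if it is compact. The Carnot group can be taken of step at most four.
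\end{corollary}

The step cannot be lowered, even for anti-de~Sitter space.

\begin{theorem}\label{three}
Suppose that $M$ is Lorentzian and that the conclusion of Theorem~\ref{main} holds with a group $G$ of step at most three. Then $M$ is flat in the interior of $K$.
\end{theorem}

Theorem~\ref{main} is the composition of two reductions. The first replaces $M$ by a Pfaffian system in a Minkowski space. The second replaces this system by a condition on the endpoints alone. Their proofs, and that of Theorem~\ref{three}, are given in Section~\ref{proofs}.

\begin{proposition}\label{mink}
Let $M\subset\R^N$ be polynomial. Let $K\subset M$ be a compact set with a polynomial time function, and let $O$ be a neighborhood of $K$ in $M$. Then there exist a Minkowski space $V$, a finite set $\cP$ of polynomial $1$-forms on $V$, a linear map $\pi:V\to\R^N$, and an isometric embedding $f$ of a neighborhood of $K$ into $V$, such that:
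\begin{itemize}
\item[(a)] $\pi\circ f=\mathrm{id}$, and $f^*\beta$ vanishes on $D$ for all $\beta\in\cP$.
\item[(b)] If a causal curve $\sigma$ in $V$ starts in $f(K)$ and is annihilated by $\cP$, then $\gamma=\pi\circ\sigma$ is a causal curve in $O$ of the same length. If $\gamma$ stays in $K$, then $\sigma=f\circ\gamma$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{carnot}
Let $f:U\to V$ be an isometric embedding of a sub-Lorentzian manifold into a Minkowski space, with bounded image. Let $\cP$ be a finite set of polynomial $1$-forms on $V$ whose pullbacks vanish on $D$. Then there exist a sub-Lorentzian Carnot group $G$ of step at most four, a homomorphism $\Pi:G\to V$, and an isometric embedding $F:U\to G$ with $\Pi\circ F=f$, such that every causal curve $\sigma$ in $G$ with both endpoints in $F(U)$ satisfies the following:
\begin{itemize}
\item[(a)] $\Pi\circ\sigma$ is causal, has the same length as $\sigma$, and is annihilated by $\cP$.
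\item[(b)] If $\Pi\circ\sigma=f\circ\gamma$ for a horizontal curve $\gamma$ in $U$, then $\sigma=F\circ\gamma$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{time}, Proposition~\ref{mink} applies with $O=M$. Restrict $f$ to a small connected neighborhood $U$ of $K$, and apply Proposition~\ref{carnot}. A causal curve from $p$ to $q$ lies in $K$, so $F$ maps it to a causal curve of the same length.

Conversely, let $\sigma$ be a causal curve from $F(p)$ to $F(q)$. By Propositions~\ref{carnot}(a) and~\ref{mink}(b), the curve $\gamma=\pi\circ\Pi\circ\sigma$ is causal and joins $p$ to $q$ in $M$. It lies in $K$ by causal convexity. Hence $\Pi\circ\sigma=f\circ\gamma$, and Proposition~\ref{carnot}(b) gives $\sigma=F\circ\gamma$.
\end{proof}

\subsection{Smooth spacetimes and sub-Riemannian distances}

\begin{corollary}
Let $K$ be a diamond in a smooth globally hyperbolic Lorentzian manifold $M$, and let $\varepsilon>0$. Then there exist a sub-Lorentzian Carnot group $G$ of step at most four and a smooth embedding $F$ of a neighborhood of $K$ into $G$, such that
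$$d(p;q)\le d_G(F(p);F(q))\le d(p;q)+\varepsilon,\qquad p,q\in K.$$
\end{corollary}

\begin{proof}
Embed $M$ in $\R^N$. At points of $M$ put $\rho_\infty(v)=\rho(v^\top)+|v^\perp|^2$, where $v^\top$ and $v^\perp$ are the tangential and normal parts of $v$. Extend $\rho_\infty$ to a Lorentzian metric near $K$ in $\R^N$. Take a time function on $K$ from Lemma~\ref{time}, extend it from $M$ so that it is constant along normals, and approximate it by a polynomial. We obtain a polynomial time function $t$ on $K$ for $\rho_\infty$.

Let $O_n$ be the $1/n$-neighborhood of $K$ in $\R^N$. For large $n$, choose a polynomial tensor $\rho_n$ with $\rho_\infty-\frac1n|dx|^2\le\rho_n\le\rho_\infty$ on $O_n$. Then $(O_n,\rho_n)$ is a polynomial Lorentzian manifold with time function $t$. Let $d_n$ be its distance. Propositions~\ref{mink} and~\ref{carnot} give an isometric embedding $F_n$ of a neighborhood of $K$ into a group $G_n$, with
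$$d(p;q)\le d_{G_n}(F_n(p);F_n(q))\le d_n(p;q),\qquad p,q\in K.$$
Here the first inequality holds because causal curves of $M$ from $p$ to $q$ lie in $K$ and are no shorter for $\rho_n$. The second holds because causal curves of $G_n$ between these points project to causal curves of $O_n$ of the same length.

Suppose that $d_n(p_n;q_n)>d(p_n;q_n)+\varepsilon$ for infinitely many $n$. Choose curves witnessing this, and parametrize them by $t$. They are uniformly Lipschitz, so a subsequence converges to a curve in $K$, from $p$ to $q$, say. We use that length is upper semicontinuous and that $d$ is continuous on a globally hyperbolic spacetime \cite{BEE}. For every small $\eta>0$, the limit curve is causal for $\rho_\infty-\eta|dx|^2$ and has length at least $d(p;q)+\varepsilon$ for that metric. Letting $\eta\to0$ gives a contradiction. So $F=F_n$ works for large $n$.
\end{proof}

\begin{corollary}\label{sr}
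Let $B$ be a bounded subset of a complete polynomial sub-Riemannian manifold $S$, for instance of a Lie group with a left-invariant structure. Let $\Lambda>\operatorname{diam}B$. Then there exist a sub-Lorentzian Carnot group $G$ of step at most four and smooth embeddings $F_0,F_1$ of a neighborhood of $B$ into $G$, such that
$$d_G(F_0(p);F_1(q))^2=\Lambda^2-d_S(p;q)^2,\qquad p,q\in B.$$
Up to parametrization, the maximizers from $F_0(p)$ to $F_1(q)$ correspond bijectively to the minimizers from $p$ to $q$.
\end{corollary}

\begin{proof}
Give $\R\times S$ the metric $-dt^2+\rho$. The point $(t',q)$ is in the causal future of $(t,p)$ exactly when $d_S(p;q)\le t'-t$, so this manifold is globally hyperbolic. By Jensen's inequality, a causal curve $(t,\gamma(t))$, $0\le t\le\Lambda$, has length at most $(\Lambda^2-\ell(\gamma)^2)^{1/2}$. Equality holds exactly when $\gamma$ has constant speed. Apply Theorem~\ref{main} to a diamond containing $\{0,\Lambda\}\times B$, and put $F_0=F(0,\cdot)$ and $F_1=F(\Lambda,\cdot)$.
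\end{proof}

\begin{remark}
The group $G$ depends on $K$, and we give no bound on its dimension. In Corollary~\ref{sr} the target is sub-Lorentzian. We do not prove an analogue of Theorem~\ref{main} with a sub-Riemannian target, where horizontal curves can turn back and the sign argument below fails.
\end{remark}

\subsection{The universal cover of $\SU(1,1)$}
We use the notation of \cite{GV}. Points of $\SU(1,1)$ are pairs $(z_1,z_2)$ with $|z_1|^2-|z_2|^2=1$. The sub-Lorentzian structure has the orthonormal frame $Z=(-iz_1,iz_2)$, $Y=(-iz_2,iz_1)$, with time orientation $Z$. Its lift to $\wSU(1,1)$ is strongly causal \cite[Section~5.3]{GV}. Put
$$A=z_1+z_2=u_1+iv_1,\qquad B=z_1-z_2=u_2+iv_2,$$
so that $\re(A\bar B)=u_1u_2+v_1v_2=1$. The arguments of $A$ and $B$ are well-defined functions on $\wSU(1,1)$ which vanish at the identity. The region
$$\mathcal R=\{-\pi<\arg A<0,\ -\pi<\arg B<0\}$$
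contains the set $\Omega_0$ whose global hyperbolicity is left open in \cite[Section~5.3]{GV}. The existence of longest curves from the identity is treated in \cite{Pod1}. For our purposes we need compactness.

\begin{proposition}
Every diamond with vertices in $\mathcal R$ is a compact subset of $\mathcal R$. Hence it is isometric to a diamond of a Carnot group of step at most four.
\end{proposition}

\begin{proof}
A curve with velocity $\frac\mu2(Z-Y)+\frac\nu2(Z+Y)$, $\mu,\nu\ge0$, satisfies $\dot A=-i\mu B$ and $\dot B=-i\nu A$. The derivatives of $\arg A$ and $\arg B$ are $-\mu/|A|^2$ and $-\nu/|B|^2$. So $\mathcal R$ is causally convex.

In $\mathcal R$ we have $v_1,v_2<0$, and therefore $\dot u_1=\mu v_2\le0$ and $\dot u_2=\nu v_1\le0$. Fix the endpoints of the curve. Then $u_1$ and $u_2$ are bounded. If both are positive, $u_1u_2$ is at most its initial value. If both are negative, it is at most its final value. Thus $v_1v_2=1-u_1u_2$ has a positive lower bound depending only on the endpoints. From
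$$\frac{\dot v_1}{v_1}=-\frac{u_2\dot u_1}{v_1v_2},\qquad\frac{\dot v_2}{v_2}=-\frac{u_1\dot u_2}{v_1v_2},$$
we see that $\log|v_1|$ and $\log|v_2|$ are bounded. Hence so is $\int(\mu+\nu)$, and the diamond is compact by Filippov's theorem. The last assertion follows from Theorem~\ref{main} and Proposition~\ref{lie}.
\end{proof}

\section{Proofs of main results}\label{proofs}

\subsection{Proof of Proposition~\ref{mink}}

\subsubsection{Decomposition of the metric}
Replacing $M$ by the graph of the time function $t$, we may assume that $t$ is a linear coordinate on $\R^N$. Choose a bounded open set $O'\subset\R^N$ containing $K$, such that $\overline{O'}\cap M$ is a compact subset of $O$ on which $t$ is a time function. Choose a polynomial $b_0$ which is positive on $K$ and negative on $\partial O'$.

At points of $K$, the tensor $\rho$ is positive definite on the common kernel of $dt$ and the $\alpha_j$. By compactness, for a large constant $c$, the polynomial tensor
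$$g=\rho+c\,dt^2+c\sum_j\alpha_j^2$$
is positive definite on $\R^N$ at all points of $K$. So is $g'=g-\kappa|dx|^2$ for small $\kappa>0$. We claim that
\begin{equation}\label{decomp}
g=\kappa|dx|^2+\sum_{k=1}^mb_k\,d\ell_k^2\qquad\text{on all of }\R^N,
\end{equation}
with linear functions $\ell_k$ and polynomials $b_k$ which are positive on $K$.

Indeed, every positive definite form is an interior point of a cone spanned by finitely many squares of linear forms. By compactness, one such cone, spanned by $d\ell_1^2,\dots,d\ell_m^2$, serves all the forms $g'(x)$, $x\in K$. A partition of unity gives continuous positive coefficients for $g'$ on $K$. Approximate them uniformly by polynomials $b_k'$. Let $\mathcal S$ be a linear right inverse of $(a_k)\mapsto\sum a_k\,d\ell_k^2$, and put
$$(b_k)=(b_k')+\mathcal S\Big(g'-\sum b_k'\,d\ell_k^2\Big).$$
Then \eqref{decomp} holds, and $b_k>0$ on $K$ if the approximation is close enough.

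\subsubsection{Sums of squares}
Start with the Euclidean space $(\R^N,\kappa|dx|^2)$. Using (T3), build a tower over $K$ on which $b_0,\dots,b_m$ become affine. Choose $\delta,\Delta>0$ with $2\delta<b_k<\Delta$ on $K$ for $0\le k\le m$, and define affine functions $s_k$ by
$$b_k=\delta+L(s_k),\qquad L(s)=\delta+\tfrac12(\Delta-2\delta)(s+1).$$
Then $|s_k|<1$ over $K$. Bend along $s_0,\dots,s_m$, and let $e_k$ denote the coordinate $e$ in the $k$-th new factor. On the resulting set $\cZ$ we have $|s_k|\le1$. In particular,
\begin{equation}\label{barrier}
b_0\ge2\delta\qquad\text{on }\cZ.
\end{equation}

For large $n$, the polynomial $L(s)-\delta s^{2n}(1-s^2)^3$ is nonnegative on $\R$. On $[-1,1]$ this follows from $L\ge\delta$. For $|s|>1$ the second summand is positive. Moreover, $L$ is negative only on a ray $s<s_*<-1$, where the second summand dominates once $n$ is large. A nonnegative polynomial in one variable has the form $P_1^2+P_2^2$. Therefore, on $\cZ$,
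\begin{equation}\label{sos}
b_k=\delta+a_{k1}^2+a_{k2}^2+a_{k3}^2,\qquad a_{k1}=P_1(s_k),\quad a_{k2}=P_2(s_k),\quad a_{k3}=\sqrt\delta\,s_k^ne_k.
\end{equation}
Continue the tower until all $a_{kj}$ become affine. Denote the top space by $(E,Q_E)$, and keep the notation $\cZ$, $\iota$ and $a_{kj}$.

\subsubsection{The twist}
Let $V=E\times\mathbb C^{4m}$, with complex coordinates $u_k$ and $v_{kj}$, where $1\le k\le m$ and $1\le j\le3$. Let $\pi:V\to\R^N$ be the projection. For $\lambda>0$, put
$$Q=Q_E+\frac1{\lambda^2}\sum_{k=1}^m\Big(\delta|du_k|^2+\sum_j\big(|dv_{kj}|^2-da_{kj}^2\big)\Big)-c\,dt^2 .$$
Fix $\lambda$ so large that $Q+c\,dt^2$ is positive definite. Define $f$ near $K$ by taking $\iota$ as its $E$-component, and
$$u_k=e^{i\lambda\ell_k},\qquad v_{kj}=a_{kj}u_k.$$
Let $\cP$ consist of the forms $\alpha_j$, the differentials of the polynomials defining $\cZ$, and the real and imaginary parts of
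$$du_k-i\lambda u_k\,d\ell_k,\qquad d(v_{kj}-a_{kj}u_k).$$
Then (a) holds.

Let $\sigma$ be a Lipschitz curve which starts on the image of $f$ and is annihilated by $\cP$, and put $\gamma=\pi\circ\sigma$. Its $E$-component stays in $\cZ$, and $u_k=e^{i\lambda\ell_k}$, $v_{kj}=a_{kj}u_k$ along it. Hence $|\dot u_k|^2=\lambda^2\dot\ell_k^2$ and $|\dot v_{kj}|^2=\dot a_{kj}^2+\lambda^2a_{kj}^2\dot\ell_k^2$. By (T1), \eqref{sos} and \eqref{decomp},
\begin{equation}\label{iso}
Q(\dot\sigma)=\kappa|\dot\gamma|^2+\sum_{k=1}^mb_k\dot\ell_k^2-c\,\dot t^2=\rho(\dot\gamma).
\end{equation}
In particular $f^*Q=\rho$ on $D$, so $Q$ takes negative values. Since $Q$ is positive definite on $\ker dt$, it is Lorentzian. We orient it by $dt>0$. Then $f$ is an isometric embedding.

Finally, let $\sigma$ be as in (b). By \eqref{barrier}, the curve $\gamma$ never meets $\partial O'$, so it stays in $O'$. As $\overline{O'}\cap M$ is compact, Lemma~\ref{stay} shows that $\gamma$ stays in $M$. Thus it is a horizontal curve in $O$. We have $\dot t>0$, so \eqref{iso} shows that $\gamma$ is causal and has the same length as $\sigma$. If $\gamma$ stays in $K$, then the $E$-component of $\sigma$ is $\iota\circ\gamma$ by (T2), and so $\sigma=f\circ\gamma$. \qed

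\subsection{Proof of Proposition~\ref{carnot}}

\subsubsection{The first layer}
Repeated indices are summed in this proof. Choose polynomials $x^1,\dots,x^n$ on $V$ such that $x^1=t$ is a timelike linear function increasing toward the future, and such that each $\beta\in\cP$ has the form
$$\beta=B_{ij}\,x^i\,dx^j$$
with a constant matrix $B$. It suffices to list $t$, the linear coordinates, and all coefficients of the forms.

By (T3), there is a tower $(V',Q')$ over $\overline{f(U)}$ on which all $x^i$ and $x^ix^j$ become affine, and on which $t$ and all bending functions are timelike. Denote the affine functions obtained by $x^i$ and $y^{ij}=y^{ji}$, still with $x^1=t$. Thus
\begin{equation}\label{ver}
y^{ij}=x^ix^j\qquad\text{on }\cZ.
\end{equation}
By Lemma~\ref{curve}(b), the set $\cZ$ is defined by finitely many equations $y=h^2$, with $y$ affine and $h$ timelike on $V'$. Orient $V'$ by $dt>0$.

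We start with the abelian group $G=V'$ and the map $F=\iota\circ f$, which is an isometric embedding by (T1). We will apply Lemma~\ref{ext} finitely many times, keeping the names $G$ and $F$ and pulling back all functions already constructed. The first layer remains $V'$, so $F$ remains an isometric embedding. Let $\Pi$ be the projection $G\to V'\to V$. For a function $h$ on $G$, write $\bar h=h\circ F$. Recall that a function on $U$ whose differential vanishes on $D$ is constant.

Below, $\sigma$ denotes a causal curve in the final group with both endpoints in $F(U)$.

\subsubsection{Forms that keep the curve over $\cZ$}
For each equation $y=h^2$ of $\cZ$, consider the form
$$\Omega_1=(y^2-2yh^2)\,dh,$$
of degree at most four. By \eqref{sim} and the equality $\bar y=\bar h^2$, its pullback under any $\Theta\circ F$ is a polynomial in $\bar h$ times $d\bar h$. This is exact, so Lemma~\ref{ext} provides a primitive $w$. The function $W=w+h^5/5$ satisfies
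$$dW=(y-h^2)^2\,dh$$
on horizontal vectors. Hence $W$ is constant on $F(U)$, and $\int_\sigma(y-h^2)^2\,dh=0$. Since $h$ is timelike, $y=h^2$ along $\sigma$. We conclude that the projection of $\sigma$ to $V'$ lies in $\cZ$.

By (T1), the curve $\Pi\circ\sigma$ is causal and has the same length as $\sigma$. In the situation of (b), the curves $\sigma$ and $F\circ\gamma$ have the same initial point, because $f$ is injective. By (T2) they have the same projection to $V'$. Both are horizontal, so they coincide.

It remains to make $\beta(\dot\sigma)$ vanish. We carry out the next two steps for each $\beta\in\cP$.

\subsubsection{The primitive of $\beta$}
Consider $\Omega_2=B_{ij}x^i\,dx^j$, which has degree at most two on $G$. By assumption,
\begin{equation}\label{hor}
B_{ij}\,\bar x^i\,d\bar x^j=0\qquad\text{on }D.
\end{equation}
If $x^i\circ\Theta=rx^i+a^i$, then $(\Theta\circ F)^*\Omega_2=d(rB_{ij}a^i\bar x^j)$ on $D$. Lemma~\ref{ext} gives a polynomial $z$ of degree at most two with
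$$dz=B_{ij}x^i\,dx^j$$
on horizontal vectors. By \eqref{hor}, we may subtract a constant so that $z=0$ on $F(U)$.

\subsubsection{A form that forces $z=0$}
We would like a primitive of $z^2\,dt$, but the translates of this form need not be exact along $F$. We replace it by a form of degree four which involves the coordinates $y^{ij}$.

On the space of variables $(x^1,\dots,x^n,z)$, put
$$X_j=\frac{\partial}{\partial x^j}+B_{ij}x^i\frac{\partial}{\partial z},\qquad \varphi=\frac12\,t z^2,\qquad S_{ij}=X_jX_i\varphi+B_{ij}\,\varphi_z ,$$
where $t=x^1$. Since $[X_j,X_i]=(B_{ji}-B_{ij})\,\partial/\partial z$, the matrix $S$ is symmetric. Give $x^i$ weight one and $z$ weight two. Then $\varphi$ has weight five and $S_{ij}$ has weight three. Therefore
$$\Omega_3=\tfrac12\,S_{ij}(x,z)\,dy^{ij}$$
has degree at most four on $G$. For any function $\psi(x,z)$, we have $d\psi=X_j\psi\,dx^j$ on horizontal vectors. In particular, on such vectors,
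\begin{equation}\label{key}
S_{ij}\,dx^j=d(X_i\varphi)+\varphi_z\,B_{ij}\,dx^j .
\end{equation}

Let us check the hypothesis of Lemma~\ref{ext}. Pull all functions and forms back by $\Theta\circ F$, and restrict to $D$. By \eqref{sim} and \eqref{ver}, we then have $dx^j=r\,d\bar x^j$ and $dy^{ij}=r\,d(\bar x^i\bar x^j)$. Using the symmetry of $S$, then \eqref{key}, and then \eqref{hor}, we get
\begin{align*}
\Omega_3&=\bar x^i\,S_{ij}\,dx^j=\bar x^i\,d(X_i\varphi)+r\varphi_z\,B_{ij}\bar x^i\,d\bar x^j\\
&=\bar x^i\,d(X_i\varphi)=d\big(\bar x^iX_i\varphi-r^{-1}\varphi\big).
\end{align*}
The expression in parentheses is a smooth function on $U$. So Lemma~\ref{ext} provides a primitive $w$ of $\Omega_3$.

Now take any horizontal curve in $G$ which lies over $\cZ$. Along it, \eqref{ver} and \eqref{key} give
\begin{align*}
\Omega_3&=x^iS_{ij}\,dx^j=x^i\,d(X_i\varphi)+\varphi_z\,dz\\
&=d(x^iX_i\varphi)-d\varphi+\varphi_z\,dz=d(x^iX_i\varphi)-\tfrac12z^2\,dt .
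\end{align*}
Thus the function $W=x^iX_i\varphi-w$ satisfies $dW=\frac12z^2\,dt$ along every such curve. Applying this to the images of horizontal curves of $U$, on which $z=0$, we see that $W$ is constant on $F(U)$. Applying it to $\sigma$, we obtain $\int_\sigma z^2\,dt=0$. Since $\dot t>0$ almost everywhere, $z$ vanishes identically along $\sigma$. Hence $B_{ij}x^i\dot x^j=\dot z=0$, which means that $\beta$ annihilates $\Pi\circ\sigma$. \qed

\subsection{Proof of Theorem~\ref{three}}
We use the Goh condition in the following form \cite[Chapter~20]{AS}. Let $H$ be a Lie group and let $W$ be a subspace of its Lie algebra $\mathfrak h$. Consider the system $\dot g=dL_gu$, $g(0)=1$, with controls $u\in L^\infty([0,1],W)$. If the endpoint map is not locally open at $u$, then there is a nonzero $\lambda\in\mathfrak h^*$ such that
\begin{equation}\label{goh}
\lambda(\Ad_{g(\tau)}X)=\lambda(\Ad_{g(\tau)}[X,Y])=0\qquad\text{for all }X,Y\in W,\ \tau\in[0,1].
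\end{equation}

Suppose that $H$ is a Carnot group of step at most three with first layer $W$, and that $u$ is continuous with values spanning $W$. At $\tau=0$, condition \eqref{goh} says that $\lambda$ vanishes on $W$ and $[W,W]$. The second equation then becomes $\lambda([x(\tau),[X,Y]])=0$, where $x(\tau)=\int_0^\tau u$. The vectors $x(\tau)$ span $W$, so $\lambda=0$. Hence the endpoint map is locally open at $u$.

Let $f:U\to\mathfrak g_1$ be the projection of $F$. As $D=TM$, it is an isometric immersion into a Minkowski space. Let $\gamma$ be a smooth future directed timelike curve in the interior of $K$, and put $u=(f\circ\gamma)'$. Inside any given parameter interval, choose an open subinterval $I$ on which the span $W$ of the values of $u$ has the least possible dimension. Then the values of $u$ span $W$ on every subinterval of $I$. Let $H\subset G$ be the Carnot subgroup generated by $W$.

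Take $\tau_0<\tau<\tau_1$ in $I$, and put $g=F(\gamma(\tau))$. Controls uniformly close to $u$ are timelike. Local openness on $[\tau_0,\tau]$ and on $[\tau,\tau_1]$ therefore shows that a neighborhood of $g$ in the coset $gH$ lies in
$$\J\big(F(\gamma(\tau_0)),F(\gamma(\tau_1))\big)\subset F(U).$$
Comparing tangent spaces, we get $W\subset df(T_{\gamma(\tau)}M)$. The acceleration $(f\circ\gamma)''(\tau)$ belongs to $W$, so the second fundamental form of $f$ vanishes on $(\dot\gamma(\tau),\dot\gamma(\tau))$.

This holds for a dense set of $\tau$, and by continuity for all $\tau$. Since $\gamma$ is arbitrary, the second fundamental form vanishes on the open cone of timelike vectors, and hence identically, in the interior of $K$. By the Gauss equation, $M$ is flat there. \qed

\begin{thebibliography}{99}

\bibitem{AS}
A.~Agrachev, Yu.~Sachkov, {\it Control theory from the geometric viewpoint}, Encyclopaedia of Math. Sci., 87, Springer-Verlag, Berlin, 2004.

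\bibitem{BEE}
J.~K.~Beem, P.~E.~Ehrlich, K.~L.~Easley, {\it Global Lorentzian geometry}, 2nd ed., Marcel Dekker, New York, 1996.

\bibitem{BH}
R.~L.~Bryant, L.~Hsu, {\it Rigidity of integral curves of rank 2 distributions}, Invent. Math. {\bf 114} (1993), 435--461.

\bibitem{Clarke}
C.~J.~S.~Clarke, {\it On the global isometric embedding of pseudo-Riemannian manifolds}, Proc. Roy. Soc. London Ser.~A {\bf 314} (1970), 417--428.

\bibitem{Groch}
M.~Grochowski, {\it Reachable sets for the Heisenberg sub-Lorentzian structure on $\mathbb R^3$. An estimate for the distance function}, J. Dyn. Control Syst. {\bf 12} (2006), 145--160.

\bibitem{GV}
E.~Grong, A.~Vasil'ev, {\it Sub-Riemannian and sub-Lorentzian geometry on $\SU(1,1)$ and on its universal cover}, J. Geom. Mech. {\bf 3} (2011), 225--260; arXiv:0910.0945.

\bibitem{Hak}
E.~Hakavuori, {\it ODE trajectories as abnormal curves in Carnot groups}, J. Differential Equations {\bf 300} (2021), 458--486; arXiv:2006.09783.

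\bibitem{Iwa}
K.~Iwasawa, {\it On some types of topological groups}, Ann. of Math. {\bf 50} (1949), 507--558.

\bibitem{LLMV}
E.~Le~Donne, G.~P.~Leonardi, R.~Monti, D.~Vittone, {\it Extremal curves in nilpotent Lie groups}, Geom. Funct. Anal. {\bf 23} (2013), 1371--1401.

\bibitem{Ming}
E.~Minguzzi, {\it Causality theory for closed cone structures with applications}, Rev. Math. Phys. {\bf 31} (2019), 1930001.

\bibitem{Mon}
R.~Montgomery, {\it Abnormal minimizers}, SIAM J. Control Optim. {\bf 32} (1994), 1605--1620.

\bibitem{MS}
O.~M\"uller, M.~S\'anchez, {\it Lorentzian manifolds isometrically embeddable in $\mathbb L^N$}, Trans. Amer. Math. Soc. {\bf 363} (2011), 5367--5379.

\bibitem{Nash}
J.~Nash, {\it The imbedding problem for Riemannian manifolds}, Ann. of Math. {\bf 63} (1956), 20--63.

\bibitem{Pod1}
A.~V.~Podobryaev, {\it One-parametric series of $\mathrm{SO}_{1,1}$-symmetric (sub-)Lorentzian structures on the universal covering of $\mathrm{SL}_2(\mathbb R)$}, arXiv:2603.07259.

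\bibitem{Pod2}
A.~V.~Podobryaev, {\it Existence of the longest arcs for left-invariant three-dimensional contact sub-Lorentzian structures}, arXiv:2603.07262.

\bibitem{Sul}
D.~Sullivan, {\it Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. {\bf 36} (1976), 225--255.

\end{thebibliography}
\end{document}
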